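# Amenable groups and random walks on manifolds with no focal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** An amenable group acting isometrically on a complete, simply connected Riemannian manifold with no focal points fixes a point at infinity or preserves a flat. The same alternative holds for a group carrying a symmetric random walk with finite second moment and zero drift. Every amenable subgroup of the fundamental group of a compact manifold with no focal points is represented by a compact flat manifold, immersed totally geodesically. This extends O'Sullivan's theorem from solvable to amenable subgroups, and it removes the curvature hypothesis from the Riemannian cases of theorems of Adams–Ballmann and Izeki. The proofs require neither convex displacement functions nor nonexpanding projections.

## 1. Introduction

A topological group is **amenable** if each of its continuous actions on a nonempty compact Hausdorff space preserves a probability measure. A **flat** in a Riemannian manifold is a complete, totally geodesic submanifold isometric to $\mathbb R^k$, where $k=0$ is allowed. A theorem of Burger–Schroeder [5], extended to proper CAT(0) spaces by Adams–Ballmann [1], says that an amenable group of isometries of a Hadamard manifold fixes a point at infinity or preserves a flat. It follows that amenable subgroups of the fundamental group of a compact nonpositively curved manifold are virtually Abelian; see also Zimmer [21] and Anderson [2]. Izeki [13] obtained the same alternative for groups whose random walk has zero drift.

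Manifolds with no focal points may have curvature of both signs [11]. For compact ones, Avez [3] showed that subexponential growth of the fundamental group forces flatness, and O'Sullivan [18] showed that each solvable subgroup is represented by a compact flat manifold. The case of an arbitrary amenable subgroup appears to have remained open. It is settled here, together with the statements for general isometric actions. No compactness or curvature bound is assumed in Theorems 1.1 and 1.3.

**Theorem 1.1.** *Let $Y$ be a complete, simply connected Riemannian manifold with no focal points, and let an amenable group $G$ act continuously on $Y$ by isometries. Then $G$ fixes a point at infinity or preserves a flat.*

**Theorem 1.2.** *Let $N$ be a compact Riemannian manifold with no focal points and $\Lambda$ an amenable subgroup of $\pi_1(N)$. Then $\Lambda$ acts cocompactly on a flat in the universal cover of $N$. In particular, $\Lambda$ is finitely generated and virtually Abelian.*

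**Theorem 1.3.** *Let a countable group $G$ act isometrically on $Y$ as above, with no fixed point at infinity and no invariant flat. Let $o\in Y$, and let $\mu$ be a symmetric probability measure whose support generates $G$ and which satisfies $\sum_g\mu(g)d(o,go)^2<\infty$. Write $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. Then the following hold:*

**(a)** *The drift $\ell=\lim_n \frac1n\,\mathbb E\, d(o,w_no)$ is positive;*

**(b)** *Almost surely, the segments from $o$ to $w_no$ converge to a ray.*

All three results are deduced from a single statement, Theorem 4.1. The plan of averaging horofunctions over an invariant measure is that of Adams–Ballmann, and the use of an energy minimizer and a stationary measure is adapted from Izeki. What must be replaced is the comparison geometry on which their arguments rest. Its place is taken by the center of mass, the gradient flows of averaged horofunctions, and a minimality argument among the convex sets that meet a fixed set of small displacement.

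Theorem 1.2 has the following consequences.

**Corollary 1.4.** *Let $N$ be a compact Riemannian manifold with no focal points. Then the following hold:*

**(a)** *If $M$ is a connected manifold with amenable fundamental group, then each map $M\to N$ is homotopic to a composition $M\to B\to N$, where $B$ is a compact flat manifold and $B\to N$ is a totally geodesic isometric immersion;*

**(b)** *Each subgroup of $\pi_1(N)$ with no nontrivial normal Abelian subgroup is $C^*$-simple.*

These results do not reach the larger class of compact manifolds with no conjugate points. There, solvable subgroups are known to be virtually Abelian [6, 16], and the corresponding question for amenable subgroups is not answered by this paper.

### Organization of the paper

Section 2 reviews the earlier methods and the points at which they use curvature. Nothing in it is needed later.

Section 3 develops the tools. Subsection 3.1 recalls the basic geometry of manifolds with no focal points. Subsection 3.2 treats horofunctions, and subsection 3.3 the gradient flows of their averages. Subsection 3.4 splits off the Euclidean factor of a convex set. Subsection 3.5 concerns the center of mass.

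Section 4 states and proves Theorem 4.1 and derives the results above from it.

## 2. Comparison methods

On a Hadamard manifold $Y$, the distance function is convex on $Y\times Y$. Consequently, displacement functions are convex, nearest-point projections onto closed convex sets are nonexpanding, and parallel convex sets span a product. The first two facts show that a group with no fixed point at infinity has a minimal closed invariant convex set. On such a set, an invariant average of Busemann functions must be constant, so its constituents are affine. Flat comparison then splits off a Euclidean factor. This is the outline of [1]. Izeki [13] produces affine functions from equivariant harmonic maps instead, and Karlsson–Margulis [15] use comparison triangles to show that random walks with positive drift converge at infinity.

When $Y$ has no focal points, the distance function is convex in each variable separately. Joint convexity is equivalent to nonpositive curvature, so it cannot be used. Nor is there a general way to change the metric. Compact manifolds with no focal points admit nonpositively curved metrics in dimension three [12], but the argument relies on the classification of $3$-manifolds.

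The known results for manifolds with no focal points avoid these difficulties in ways that do not apply to general amenable subgroups. O'Sullivan's theorem starts from the axes of commuting isometries, so it needs Abelian subgroups to work with. Avez's theorem concerns the volume growth of the whole universal cover.

## 3. Preliminaries

Throughout, $Y$ is a complete, simply connected, smooth Riemannian manifold with no focal points, $d$ is its distance function, and $d_z=d(\cdot,z)$. Apart from the center of mass and the cited facts, everything used in Section 4 is proved below. Much of Lemmas 3.1 and 3.4 is classical; see [9, 18].

### 3.1. Manifolds with no focal points

The absence of focal points means that $\frac{d}{dt}\|J\|^2>0$ for all $t>0$ whenever $J$ is a nontrivial Jacobi field with $J(0)=0$ [17]. It follows that each exponential map is a diffeomorphism, so any two points $x,y$ are joined by a unique segment $[x,y]$, which depends smoothly on them. It also follows that each $d_z$ is convex and each $d_z^2$ is strictly convex.

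Two unit-speed rays are **asymptotic** if the distance between them is bounded. A group $G$ **fixes a point at infinity** if some ray $c$ is asymptotic to $gc$ for every $g\in G$.

**Lemma 3.1.** *If $c_1,c_2:[0,1]\to Y$ are geodesics, then, for all $t\in[0,1]$,*
$$d(c_1(t),c_2(t))\le d(c_1(0),c_2(0))+d(c_1(1),c_2(1)).$$

*Proof.* The differential of $\exp_p(v)\mapsto\exp_p(tv)$ sends $J(1)$ to $J(t)$, where $J$ is a Jacobi field with $J(0)=0$. This map is therefore $1$-Lipschitz. Now compare $c_1$ and $c_2$ with the geodesic from $c_1(0)$ to $c_2(1)$. ∎

**Lemma 3.2.** *Let $G$ act isometrically on $Y$. If there is an unbounded sequence $(y_i)$ such that $\sup_i d(y_i,gy_i)<\infty$ for each $g\in G$, then $G$ fixes a point at infinity.*

*Proof.* Fix $o\in Y$. Along a subsequence, the unit-speed segments $c_i$ from $o$ to $y_i$ converge to a ray $c$. By Lemma 3.1,
$$d(c_i(t),gc_i(t))\le d(o,go)+d(y_i,gy_i).$$
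Pass to the limit. ∎

The following is O'Sullivan's flat torus theorem [18], in the form given in [7]. For the finite generation, see also [8]. Here $\min(A)$ is the set of points that minimize the displacement of every element of $A$.

**Theorem 3.3** (O'Sullivan). *Let $N=Y/\Gamma$ be a compact manifold and $A$ an Abelian subgroup of $\Gamma$. Then $A\cong\mathbb Z^m$ for some $m\le\dim N$, and $\min(A)$ is nonempty, closed, and convex. It is isometric to a product $D\times\mathbb R^m$, on which $A$ acts trivially in the first factor and as a lattice of translations in the second.*

### 3.2. Horofunctions

Fix $o\in Y$. A **horofunction** is a locally uniform limit $h=\lim_i(d_{z_i}-d_{z_i}(o))$, where $d(o,z_i)\to\infty$. For a closed convex set $C$, let $\mathcal H(C)$ be the set of horofunctions that arise from sequences in $C$. These are functions on all of $Y$, and $\mathcal H(C)$ is compact and metrizable. Isometries act continuously on $\mathcal H(Y)$ by
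$$g\cdot h=h\circ g^{-1}-h(g^{-1}o),$$
and those that preserve $C$ preserve $\mathcal H(C)$. Changing $o$ changes each horofunction only by a constant.

**Lemma 3.4.** *Let $h\in\mathcal H(Y)$. Then the following hold:*

**(a)** *$h$ is convex and $C^1$, $\|\nabla h\|=1$, and $\nabla h(x)$ is continuous in $(h,x)$;*

**(b)** *$h$ decreases at unit rate along the ray $c_{h,x}(t)=\exp_x(-t\nabla h(x))$, and this ray lies in $C$ whenever $x\in C$ and $h\in\mathcal H(C)$;*

**(c)** *$h$ is determined by its gradient at any one point;*

**(d)** *If $h$ is affine along a segment, then $\nabla h$ is parallel along it.*

*Proof.* As a limit of convex $1$-Lipschitz functions, $h$ is convex and $1$-Lipschitz. Let $u$ be a subsequential limit of the initial unit vectors of $[x,z_i]$. Then $h(\exp_x tu)=h(x)-t$ for $t\ge0$, so
$$h\le h(x)-1+d_{\exp_x u}.$$
Thus $q(w)=h(\exp_xw)-h(x)$ satisfies $q(w)\le-\langle u,w\rangle+O(\|w\|^2)$. Convexity gives $q(w)\ge-q(-w)$, which is the matching lower bound. Hence $h$ is differentiable at $x$ and $\nabla h(x)=-u$. In particular, $[x,z_i]$ converges to $c_{h,x}$, which proves (b).

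Suppose that $(h_j,x_j)\to(h,x)$ and $-\nabla h_j(x_j)\to u$. Then $h(\exp_xu)=h(x)-1$. Since $h$ is $1$-Lipschitz, it decreases at unit rate in the direction $u$, so $u=-\nabla h(x)$. This proves (a).

Suppose that $\nabla h(y)=\nabla h'(y)$, and let $x\in Y$. Lemma 3.1, applied to $[x,z_i]$ and $[y,z_i]$, shows that $c_{h,x}$ is asymptotic to $c_{h,y}=c_{h',y}$. The function $t\mapsto h'(c_{h,x}(t))+t$ is therefore bounded. It is also convex and nondecreasing, so it is constant. Thus $\nabla h'(x)=\nabla h(x)$, which proves (c).

Let $h$ be affine along $\sigma:[0,1]\to Y$, and write $P=\nabla h\circ\sigma$. Any Jacobi field $J$ along $\sigma$ comes from a variation through geodesics $\sigma_s$. For each $t$, the function
$$s\mapsto(1-t)h(\sigma_s(0))+t\,h(\sigma_s(1))-h(\sigma_s(t))$$
is nonnegative and vanishes at $s=0$. Its derivative there is zero, which says that $\langle P,J\rangle$ is affine in $t$. Jacobi fields provide local frames along $\sigma$, so $P$ is smooth. At a point where $J$ vanishes, so does $J''$, and hence
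$$0=\langle P,J\rangle''=2\langle P',J'\rangle .$$
The point and the value of $J'$ there are arbitrary. Therefore $P'=0$. ∎

### 3.3. Gradient flows

Given a probability measure $\nu$ on $\mathcal H(Y)$, write $f_\nu=\int h\,d\nu(h)$. By Lemma 3.4(a), this function is convex and $C^1$, with $\|\nabla f_\nu\|\le1$. The nonexpansion in the next lemma goes back to Sharafutdinov [19] and needs no curvature assumption. Part (c) uses an observation made in [7] to locate the center of mass: along a shortest path to a convex set, the distance to each point of that set decreases.

**Lemma 3.5.** *Let $f=f_\nu$. Then $-\nabla f$ generates a semiflow $\Phi_t$, $t\ge0$, of nonexpanding maps, and the following hold:*

**(a)** *If $g$ is an isometry such that $f\circ g-f$ is constant, then $d(\Phi_tx,g\Phi_tx)$ is nonincreasing in $t$;*

**(b)** *Each bounded orbit accumulates at a global minimum of $f$;*

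**(c)** *If $\nu$ is supported in $\mathcal H(C)$, where $C$ is closed and convex, then $\Phi_t(C)\subseteq C$.*

*Proof.* The field $-\nabla f$ is continuous and bounded, so integral curves exist for all positive time. Let $x(t)$ and $y(t)$ be two of them, and let $\sigma:[0,1]\to Y$ be the geodesic from $x(t)$ to $y(t)$. The first variation formula and convexity give
$$\tfrac12\tfrac{d}{dt}d(x(t),y(t))^2=(f\circ\sigma)'(0)-(f\circ\sigma)'(1)\le0.$$
This proves uniqueness and nonexpansion. An isometry as in (a) commutes with $\Phi_t$, so (a) follows.

Along a bounded orbit, $f$ is bounded below and has derivative $-\|\nabla f\|^2$. The orbit therefore accumulates at a critical point, which is a global minimum by convexity. This proves (b).

For (c), let $x\notin C$, let $p$ be a nearest point of $C$, and let $\tau:[0,a]\to Y$ be the unit-speed segment from $x$ to $p$. If $z\in C\setminus\{p\}$, then $[p,z]\subseteq C$, so the first variation formula gives $(d_z\circ\tau)'(a)\le0$. By convexity, $d_z\circ\tau$ is nonincreasing. The same is then true of $h\circ\tau$ for each $h\in\mathcal H(C)$, and so of $f\circ\tau$. Hence
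$$\langle\nabla d_p(x),-\nabla f(x)\rangle=\langle\tau'(0),\nabla f(x)\rangle\le0.$$
The distance to $C$ along an orbit thus has nonpositive upper right derivative wherever it is positive. An orbit that starts in $C$ cannot leave it. ∎

### 3.4. Parallel fields on convex sets

Let $C$ be nonempty, closed, and convex. Let $\mathcal P(C)$ be the space of vector fields $V$ along $C$, with values in $TY$, that are parallel along every segment in $C$. Such a field is determined by its value at one point, so $\mathcal P(C)$ is a finite-dimensional inner product space.

For each $x\in C$, the field $V$ is the restriction of the smooth field on $Y$ obtained by radial parallel transport of $V(x)$. The covariant derivative of that field vanishes at $x$. Therefore $V$ is parallel along every $C^1$ curve in $C$.

Write $\varphi_V(x)=\exp_xV(x)$, and set
$$\mathcal P^+(C)=\{V\in\mathcal P(C)\mid\varphi_{tV}(C)\subseteq C\text{ for all }t\ge0\},\qquad E(C)=\mathcal P^+(C)\cap-\mathcal P^+(C).$$
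Given a basepoint $p\in C$, define $a_V(x)=\langle V(p),\exp_p^{-1}x\rangle$.

**Lemma 3.6.** *The following hold:*

**(a)** *$(a_V\circ c)'=\langle V,c'\rangle$ for each $V\in\mathcal P(C)$ and each $C^1$ curve $c$ in $C$;*

**(b)** *$\mathcal P^+(C)$ is a convex cone on which $\varphi_V\circ\varphi_W=\varphi_{V+W}$, and consequently $E(C)$ is a linear subspace;*

**(c)** *The set $C'=\{x\in C\mid a_V(x)=0\text{ for all }V\in E(C)\}$ is closed and convex, and $(x,V)\mapsto\varphi_V(x)$ is an isometry from $C'\times E(C)$ onto $C$.*

*Proof.* Let $\sigma(s,\cdot):[0,1]\to C$ be the geodesic from $p$ to $c(s)$. Then $a_V(c(s))=\langle V,\partial_t\sigma\rangle$ for every $t$. Differentiating in $s$ gives
$$(a_V\circ c)'=\langle V,\nabla_s\partial_t\sigma\rangle=\partial_t\langle V,\partial_s\sigma\rangle.$$
Integration over $t\in[0,1]$ proves (a).

Let $V\in\mathcal P^+(C)$, let $c$ be a smooth curve in $C$, and put $u(s,t)=\varphi_{tV}(c(s))$. Then $\partial_tu=V$, so
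$$\nabla_t\partial_su=\nabla_sV=0.\tag{1}$$
Take $c(s)=\varphi_{sW}(x)$ with $W\in\mathcal P^+(C)$. By (1), $\partial_su=W$ everywhere. The curve $t\mapsto u(t,t)$ lies in $C$ and has the parallel velocity $V+W$, so it is the geodesic $t\mapsto\varphi_{t(V+W)}(x)$. This proves (b).

By (a), each $a_V$ is affine along segments, so $C'$ is convex. Define $e:C\to E(C)$ by $\langle e(x),V\rangle=a_V(x)$. Then $e(\varphi_Vx)=e(x)+V$. The map in (c) is therefore a bijection, with inverse $x\mapsto(\varphi_{-e(x)}x,e(x))$, and both maps take smooth curves to smooth curves.

Let $(c(s),V(s))$ be a smooth curve in $C'\times E(C)$. By (1) and (b), the velocity of $\varphi_{V(s)}(c(s))$ is the sum of $V'(s)$ and a parallel translate of $c'(s)$. These two vectors are orthogonal, since $c'$ is orthogonal to $E(C)$ by (a). The bijection thus preserves lengths of smooth curves. In both spaces distances are realized by such curves, so it is an isometry. ∎

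The sets $\{\varphi_V(x)\mid V\in E(C)\}$ are flats, and they will be called the **Euclidean fibers** of $C$. An isometry of $Y$ that preserves $C$ permutes them, and so it induces an isometry of $C'$.

### 3.5. Center of mass

Since the functions $d_z^2$ are strictly convex on all of $Y$, the Riemannian center of mass [10] is defined with no restriction on size. This fact is used in [7] to average maps into manifolds with no focal points. If a probability measure $m$ has finite second moment, its **center of mass** is the unique minimum of $\int d_z^2\,dm(z)$. Equivalently, it is the unique point $y$ at which $\int\exp_y^{-1}z\,dm(z)=0$.

**Lemma 3.7.** *Each nonempty compact convex set $B\subseteq Y$ contains a point fixed by every isometry of $B$.*

*Proof.* The function $\max_{z\in B}d_z^2$ is continuous and strictly convex on $B$, so it has a unique minimum there. ∎

**Lemma 3.8.** *Let $G$ and $\mu$ be as in Theorem 1.3, assuming of the action only that it fixes no point at infinity. Then there is a point $o$ that is the center of mass of $\sum_g\mu(g)\delta_{go}$. For each horofunction $h$, normalized at this point,*
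$$\sum_g\mu(g)h(go)\ge0,$$
*and equality holds only if $\nabla h$ is parallel along $[o,go]$ for every $g\in\operatorname{supp}\mu$.*

*Proof.* The energy $\mathcal E(y)=\sum_g\mu(g)d(y,gy)^2$ is finite and continuous. On any of its sublevel sets, each element of $\operatorname{supp}\mu$, and hence each element of $G$, has bounded displacement. By Lemma 3.2, the sublevel sets are bounded, so $\mathcal E$ has a minimum $o$.

The gradient of $y\mapsto d(y,gy)^2$ is $-2\exp_y^{-1}(gy)-2\exp_y^{-1}(g^{-1}y)$. The moment condition permits termwise differentiation, and the symmetry of $\mu$ gives $\sum_g\mu(g)\exp_o^{-1}(go)=0$. Therefore
$$\sum_g\mu(g)h(go)=\sum_g\mu(g)\big[h(go)-\langle\nabla h(o),\exp_o^{-1}(go)\rangle\big].$$
Each bracket is nonnegative by convexity and vanishes only if $h$ is affine along $[o,go]$. Apply Lemma 3.4(d). ∎

## 4. Proof of the main theorems

Say that an isometric action of $G$ on $Y$ has **property (M)** if every nonempty closed $G$-invariant subset of $\mathcal H(Y)$ carries a $G$-invariant probability measure. Actions of amenable groups have this property. The theorems of the introduction follow from the next result. The subspace $E_0$ in its statement is needed only for Theorem 1.2.

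**Theorem 4.1.** *Let $G$ act isometrically on $Y$ with property (M). Let $C_0$ be a closed convex $G$-invariant set, $o\in C_0$, and $E_0\subseteq E(C_0)$ a linear subspace consisting of $G$-invariant fields. Define the functions $a_V$ using the basepoint $o$, and set*
$$K=\{y\in C_0\mid d(y,gy)\le d(o,go)\text{ for all }g\in G\},$$
$$K_0=\{y\in K\mid a_V(y)=0\text{ for all }V\in E_0\}.$$
*If $K_0$ is bounded, then $G$ preserves a flat contained in $C_0$.*

*Proof.* The set $K_0$ is closed, hence compact, and it contains $o$. The maps $\varphi_V$, $V\in E_0$, are isometries of $C_0$ that commute with $G$, so they preserve $K$. Each point of $K$ is carried into $K_0$ by one of them.

Consider the closed convex subsets of $C_0$ that meet $K$ and are invariant under $G$ and under all $\varphi_V$, $V\in E_0$. The set $C_0$ is one of them, and each of them meets $K_0$. By compactness, the intersection of a chain of such sets is again such a set. Zorn's lemma provides a minimal one, $C$. The fields in $E_0$ restrict to elements of $E(C)$.

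Write $C\cong C'\times E(C)$ as in Lemma 3.6. If $C'$ is bounded, then Lemma 3.7 gives a $G$-invariant Euclidean fiber, and the proof is complete. Suppose, then, that $C'$ is unbounded.

Let $S$ be the set of $h\in\mathcal H(C)$ that are constant on each Euclidean fiber of $C$. It is closed and $G$-invariant. For $x,z\in C'$ and $V\in E(C)$,
$$d(\varphi_Vx,z)^2=d(x,z)^2+\|V\|^2,$$
so any horofunction arising from a sequence in $C'$ belongs to $S$. Thus $S$ is nonempty, and it carries an invariant probability measure $\nu$. Put $f=f_\nu$. The invariance of $\nu$ gives
$$f\circ g=f+f(go)\qquad\text{for all }g\in G.\tag{2}$$
Moreover, $f$ is constant on each Euclidean fiber of $C$.

Choose $x\in C\cap K_0$. By Lemma 3.5(c), its orbit under the semiflow of $-\nabla f$ stays in $C$. By (2) and Lemma 3.5(a), it stays in $K$. Along $C$, the field $\nabla f$ is orthogonal to $E_0$, so Lemma 3.6(a) shows that the orbit stays in $K_0$. By Lemma 3.5(b), $f$ attains its global minimum at a point of $C\cap K$.

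Since $f$ has a minimum, the constants in (2) vanish. The set of points of $C$ at which $f$ attains its global minimum is therefore closed, convex, and invariant under $G$ and the $\varphi_V$, $V\in E_0$. It also meets $K$. By minimality, it equals $C$. Thus $f$ is constant on $C$, and $\nabla f=0$ there.

Let $\sigma:[0,1]\to C$ be a geodesic and $t\in[0,1]$. The function
$$h\mapsto(1-t)h(\sigma(0))+t\,h(\sigma(1))-h(\sigma(t))$$
is continuous and nonnegative, and its $\nu$-integral is zero. So every $h\in\operatorname{supp}\nu$ is affine along every segment in $C$. By Lemma 3.4(d), the field $V_h=-\nabla h|_C$ lies in $\mathcal P(C)$. By Lemma 3.4(b), it lies in $\mathcal P^+(C)$. Also,
$$\int V_h\,d\nu(h)=-\nabla f|_C=0.\tag{3}$$

Let $Q$ be the convex cone generated by the fields $V_h$, $h\in\operatorname{supp}\nu$, and let $L$ be their linear span. If $Q\ne L$, then some nonzero linear functional on $L$ is nonnegative on $Q$. By (3) and continuity, it vanishes on every $V_h$, which is impossible. Hence $Q=L$. Lemma 3.6(b) now shows that $L\subseteq\mathcal P^+(C)$, so each $V_h$ lies in $E(C)$.

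On the other hand, each $h\in S$ is constant on the Euclidean fibers, so $V_h$ is orthogonal to $E(C)$. Since $\|V_h\|=1$, this is a contradiction. ∎

*Proof of Theorem 1.1.* Suppose that $G$ fixes no point at infinity. Take $C_0=Y$ and $E_0=\{0\}$. Then $K_0=K$ is bounded by Lemma 3.2, and Theorem 4.1 applies. ∎

For a subgroup of a cocompact group, fixed points at infinity can be dealt with by passing to the minimum set of a commuting Abelian subgroup.

*Proof of Theorem 1.2.* Write $N=Y/\Gamma$, and recall that $\Gamma$ is torsion free. Suppose first that $\Lambda$ is finitely generated. Among the Abelian subgroups of $\Gamma$ that centralize $\Lambda$, choose one, $A$, of maximal rank $m\ge0$. Let $C_0=\min(A)\cong D\times\mathbb R^m$, as in Theorem 3.3, and choose $o\in D\times\{0\}$.

The fields $x\mapsto\exp_x^{-1}(ax)$, $a\in A$, span the space $E_0$ of constant fields tangent to the factor $\mathbb R^m$. The translates of a segment along such a field sweep out a flat, totally geodesic strip, so $E_0\subseteq E(C_0)$.

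An element $z$ that centralizes $A$ preserves $C_0$ and each field in $E_0$. It therefore acts as the product of an isometry of $D$ and a translation $\tau(z)$ of $\mathbb R^m$. The map $\tau$ is a homomorphism and is injective on $A$. These remarks apply in particular to the elements of $\Lambda$.

Let $Z$ be the centralizer in $\Gamma$ of $\Lambda\cup A$. By the maximality of $m$, each element of $Z$ has a positive power in $A$. Since $\Gamma$ is torsion free, $\tau$ is injective on $Z$. Thus $Z$ is Abelian, and by Theorem 3.3 it is finitely generated. It follows that $A$ has finite index in $Z$, so the orbits of $Z$ in $D$ are bounded.

Suppose that the set $K_0\subseteq D\times\{0\}$ of Theorem 4.1, formed with $G=\Lambda$, contains a sequence $y_i\to\infty$. Let $T$ be a finite generating set for $\Lambda A$. Each element of $T$ has bounded displacement along this sequence. Choose $\gamma_i\in\Gamma$ such that the points $\gamma_i^{-1}y_i$ remain in a compact set. Since $\Gamma$ acts properly discontinuously, one may pass to a subsequence along which $\gamma_i^{-1}t\gamma_i$ is independent of $i$ for each $t\in T$. Then $z_i=\gamma_i\gamma_1^{-1}$ belongs to $Z$, and
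$$d(z_iy_1,y_i)=d(\gamma_1^{-1}y_1,\gamma_i^{-1}y_i)$$
is bounded. So $Z$ has an unbounded orbit in $D$, which is a contradiction.

By Theorem 4.1, $\Lambda$ preserves a flat. It acts there freely and properly discontinuously. By the Bieberbach theorems [20], it acts cocompactly on an affine subspace of that flat, and it has an Abelian subgroup of index at most a constant $c$ that depends only on $\dim N$.

An arbitrary amenable $\Lambda$ is an increasing union of finitely generated amenable groups $\Lambda_j$. The Abelian subgroups of index at most $c$ in $\Lambda_j$ form a finite nonempty set. Intersection with $\Lambda_j$ maps the set for $\Lambda_{j+1}$ into the set for $\Lambda_j$. By König's lemma there is a compatible sequence, and its union is an Abelian subgroup of index at most $c$ in $\Lambda$. That subgroup is finitely generated by Theorem 3.3. Hence $\Lambda$ is finitely generated, and the first case applies. ∎

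It remains to treat random walks. When the drift is zero, the center of mass converts stationary measures into invariant ones.

*Proof of Theorem 1.3.* Neither the moment condition nor the drift depends on the basepoint. For (a), take $o$ as in Lemma 3.8, and suppose that $\ell=0$. It will be shown that the action has property (M).

Let $S\subseteq\mathcal H(Y)$ be nonempty, closed, and invariant. By the Markov–Kakutani theorem, $S$ carries a probability measure $\nu$ with $\sum_g\mu(g)g_*\nu=\nu$. Since $\operatorname{supp}\mu$ is symmetric and generates $G$, the support $S'$ of $\nu$ is $G$-invariant.

The function $\beta(g,h)=h(g^{-1}o)$ satisfies
$$\beta(g_2g_1,h)=\beta(g_2,g_1\cdot h)+\beta(g_1,h),\qquad|\beta(g,h)|\le d(o,go).$$
The stationarity of $\nu$ therefore gives
$$n\left|\iint\beta\,d\mu\,d\nu\right|=\left|\iint\beta\,d\mu^{*n}\,d\nu\right|\le\mathbb E\,d(o,w_no),$$
so $\iint\beta\,d\mu\,d\nu=0$. By the symmetry of $\mu$, the inner integral is $\sum_g\mu(g)h(go)$. This is continuous in $h$, and it is nonnegative by Lemma 3.8, so it vanishes on $S'$. By the same lemma, $\nabla h$ is parallel along $[o,go]$ for all $h\in S'$ and $g\in\operatorname{supp}\mu$.

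For $g\in\operatorname{supp}\mu$, let $A_g$ be the orthogonal transformation of $T_oY$ given by parallel transport along $[o,g^{-1}o]$ followed by $dg$. Then
$$\nabla(g\cdot h)(o)=A_g\nabla h(o)\qquad\text{for all }h\in S'.$$
By Lemma 3.4(a) and (c), the map $h\mapsto\nabla h(o)$ is a homeomorphism from $S'$ onto a compact subset of the unit sphere. That subset is invariant under the compact group topologically generated by the $A_g$. Push Haar measure forward to one orbit of this group and pull the result back to $S'$. The measure obtained is invariant under $\operatorname{supp}\mu$, and hence under $G$. This proves property (M).

By Lemma 3.2 and Theorem 4.1, applied with $C_0=Y$ and $E_0=\{0\}$, the group $G$ preserves a flat. This contradicts the hypothesis and proves (a).

For (b), let $o$ be arbitrary. By Kingman's theorem, $d(o,w_no)/n\to\ell$ almost surely. The theorem of Karlsson–Ledrappier [14], valid in any proper metric space, states that almost surely there is a function $h$ in the closure of $\{d_z-d_z(o)\mid z\in Y\}$ such that $h(w_no)/n\to-\ell$. Since $\ell>0$, this function is unbounded below, so it is a horofunction. Let $u_n$ be the initial unit vector of $[o,w_no]$. Convexity gives
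$$\langle\nabla h(o),u_n\rangle\le\frac{h(w_no)}{d(o,w_no)}\longrightarrow-1.$$
Thus $u_n\to-\nabla h(o)$, and the segments converge to the ray $c_{h,o}$. ∎

*Proof of Corollary 1.4.* In (a), the image $\Lambda$ of $\pi_1(M)$ is amenable. By Theorem 1.2, it acts cocompactly on a flat $F$. Take $B=F/\Lambda$. Both $B$ and $N$ are aspherical, so the factorization of the homomorphism of fundamental groups is realized by maps, up to homotopy.

For (b), Theorem 1.2 shows that a subgroup $G$ of $\pi_1(N)$ has only countably many amenable subgroups, since all of them are finitely generated. Breuillard–Kalantar–Kennedy–Ozawa [4] proved that such a group is $C^*$-simple if its amenable radical is trivial. A nontrivial amenable radical would be the fundamental group of a compact flat manifold. Its translation lattice, being characteristic, would be a nontrivial normal Abelian subgroup of $G$. ∎
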